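\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathsf E}
\newcommand{\Og}{\mathsf O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
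\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Finite-gap CMV matrices:\\ Minimal periodic coordinates and a Killip--Simon theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\E$ be a union of $g+1$ disjoint closed arcs of the unit circle. Christiansen, Eichinger, and VandenBoom found coordinates in which the isospectral torus of CMV matrices with spectrum $\E$ is periodic up to a phase, with period $2(g+1)$. We lower the period to $g+1$, show that no smaller period occurs, and extend the correspondence from the torus to its square-summable perturbations. The extension rests on a Killip--Simon theorem for an arbitrary finite-gap set: the Verblunsky coefficients of a measure approach the torus in $\ell^2$ if and only if the measure obeys a quasi-Szeg\H o condition and a Lieb--Thirring bound with exponent $3/2$. The same holds for the Schur parameters attached to any sequence of interpolation nodes in a compact subset of the disk.
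\end{abstract}

\section{Introduction and main results}

Finite-gap CMV matrices are almost periodic in general, but they become periodic when the Schur algorithm is run at suitable points of the disk \cite{CEV}. We answer two questions about these periodic coordinates: how short the period can be, and which measures have coordinates that are periodic up to square-summable errors. The second question leads to the Killip--Simon problem for a finite union of arcs. We start with the unperturbed setting.

\subsection{Finite-gap CMV matrices and periodic coordinates}

Fix $g\ge0$ and $t_0^-<t_0^+<\dots<t_g^-<t_g^+<t_0^-+2\pi$, and put
\[
\E=\bigcup_{j=0}^g\{e^{it}:t_j^-\le t\le t_j^+\},\qquad \Og=\partial\D\setminus\E,\qquad p=g+1.
\]
The components of $\E$ and $\Og$ are the bands and gaps, and their endpoints are the edges. We write $|\E|$ for the length of $\E$ and $m$ for normalized Lebesgue measure on $\partial\D$.

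A probability measure $\nu$ on $\partial\D$ with infinite support is the spectral measure of a unique half-line CMV matrix. Its Schur function $f$ is defined by
\[
\int\frac{\z+z}{\z-z}\dd\nu(\z)=\frac{1+zf(z)}{1-zf(z)}.
\]
Let $b_w(z)=(z-w)/(1-\ol wz)$. Given \emph{nodes} $\vec z=\{z_n\}_{n\ge0}$ with $z_0=0$ and $\sup|z_n|<1$, the \emph{parameters} $a_n\in\D$ of $f$, or of $\nu$, are defined by
\begin{equation}\label{eq:schur}
f_0=f,\qquad a_n=f_n(z_{n+1}),\qquad f_{n+1}=\frac{b_{a_n}\circ f_n}{b_{z_{n+1}}}.
\end{equation}
They determine $f$. For $z_n\equiv0$ they are the Verblunsky coefficients \cite{Simon}; for the relation to orthogonal rational functions in general, see \cite{BKLO,CEV}.

Let $\cS_+(\E)$ be the set of Schur functions $f$ for which there is a Schur function $f_-$ such that $f_-=\ol{\z f}$ a.e.\ on $\E$ and $zff_-$ continues analytically through $\Og$, with values in $\partial\D\setminus\{1\}$ there. By Peherstorfer and Yuditskii \cite{PY}, these are the Schur functions of the half-line restrictions of the CMV matrices in the isospectral torus $\cT_{\rm CMV}(\E)$. We denote by $\cT(\E;\vec z)$ the set of their parameter sequences.

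The main theorem of Christiansen, Eichinger, and VandenBoom \cite[Theorem 1.2]{CEV} identifies $\cT_{\rm CMV}(\E)$ with a set of periodic operators, called MCMV matrices. In its function-theoretic form \cite[Theorem 1.5]{CEV}, it provides nodes of period $2p$ for which $\cT(\E;\vec z)$ consists of the sequences that are $2p$-periodic up to a phase and have a prescribed discriminant $\Delta_\E$. To halve this period, define
\begin{equation}\label{eq:Rpm}
R_\pm(z)=\prod_{j=0}^g ie^{it_j^\pm/2}\bigl(1-ze^{-it_j^\pm}\bigr),\qquad \cD_\E=\frac{R_++R_-}{\sin(|\E|/2)}.
\end{equation}
The equation
\begin{equation}\label{eq:nodes}
\prod_{j=0}^g\bigl(1-ze^{-it_j^+}\bigr)=\prod_{j=0}^g\bigl(1-ze^{-it_j^-}\bigr)
\end{equation}
has $p$ roots, all in $\D$ (Lemma \ref{l:disc}). List them with multiplicity as $z_0=0,z_1,\dots,z_g$, and let $\vec z_\E$ be the $p$-periodic extension of this list. For $\mathbf a=(a_0,\dots,a_g)\in\D^p$ and $\vartheta\in\R$, the monodromy matrix is the product, ordered from left to right,
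\begin{equation}\label{eq:T}
T(z;\mathbf a,\vartheta)=\prod_{n=0}^{g}\left(\frac1{\rho_n}\begin{bmatrix}1&a_n\\ \ol{a_n}&1\end{bmatrix}
\begin{bmatrix}z-z_{n+1}&0\\0&1-\ol{z_{n+1}}z\end{bmatrix}\right)\cdot
\begin{bmatrix}e^{-i\vartheta}&0\\0&e^{i\vartheta}\end{bmatrix},
\end{equation}
where $\rho_n=\sqrt{1-|a_n|^2}$. Its determinant is $\beta(z)=\prod_{j=0}^g(z-z_j)(1-\ol{z_j}z)$.

\begin{theorem}[Periodic coordinates of minimal period]\label{t:periodic}
\leavevmode
\begin{itemize}
\item[(a)] A sequence $\{a_n\}$ in $\D$ belongs to $\cT(\E;\vec z_\E)$ if and only if, for some $\vartheta\in\R$,
\[
a_{n+g+1}=e^{-2i\vartheta}a_n\quad(n\ge0)\qquad\text{and}\qquad \tr T(\,\cdot\,;a_0,\dots,a_g,\vartheta)=\cD_\E.
\]
\item[(b)] If $\vec z$ is any node sequence of period $l$ and some element of $\cT(\E;\vec z)$ is $l$-periodic up to a phase, then $l\ge g+1$.
\end{itemize}
\end{theorem}

The points $z_0,\dots,z_g$ are those of \cite{CEV}, where each is used twice per period, and $\Delta_\E=\cD_\E^2/\beta-2$; see Appendix \ref{s:app}. The discriminant $\Delta_\E$ has a closed gap inside every band. It is remarked in \cite{CEV} that another discriminant could avoid this, but the remark is not pursued there.

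\subsection{Square-summable perturbations}

Write $\nu'$ for the density of the absolutely continuous part of $\nu$.

\begin{definition}[Killip--Simon class]
We say that $\nu\in\KS(\E)$ if
\[
\sum_{x\in\supp\nu\setminus\E}\dist(x,\E)^{3/2}<\infty\qquad\text{and}\qquad
\int_\E\dist(\z,\Og)^{1/2}\log\nu'(\z)\dd m(\z)>-\infty.
\]
\end{definition}

These conditions force the essential support of $\nu$ to be $\E$. They place no restriction on the singular part of $\nu$ on $\E$. On the side of the parameters, we measure the distance to the torus at site $n$ by
\begin{equation}\label{eq:delta}
\delta_n=\min_{a^\circ\in\cT(\E;\vec z)}\ \max_{0\le k\le g+1}|a_{n+k}-a^\circ_{n+k}|.
\end{equation}

\begin{theorem}[Killip--Simon theorem for finite-gap sets]\label{t:KS}
For every finite-gap set $\E$, every node sequence $\vec z$, and every probability measure $\nu$ with infinite support,
\[
\nu\in\KS(\E)\iff\sum_{n\ge0}\delta_n^2<\infty.
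\]
The statement remains true if the range $0\le k\le g+1$ in \eqref{eq:delta} is replaced by any longer finite range.
\end{theorem}

\begin{remarks}
(i) The model for Theorem \ref{t:KS} is the theorem of Killip and Simon \cite{KS} on Jacobi matrices. Damanik, Killip, and Simon \cite{DKS} proved versions for periodic Jacobi and CMV matrices, confirming conjectures from \cite[Section 12.2]{Simon} in the generic case. In particular, they require all gaps to be open. The case $z_n\equiv0$ of Theorem \ref{t:KS} needs neither periodicity nor genericity. For a periodic background, the finite-range distance is interchangeable with the exponentially weighted one used in \cite{DKS}, and in general the range in \eqref{eq:delta} cannot be shortened; see \cite[Section 4]{DKS}.

(ii) On the real line, Yuditskii \cite{Yud} solved the problem for all finite-gap sets by means of GMP matrices, which have period $g+1$. On the circle, Gamboa, Nagel, and Rouault obtained sum rules for one arc \cite{GNR1}, and a finiteness criterion for polynomial potentials in the multi-cut regime \cite{GNR2}. As far as we know, the coefficient side has not previously been identified with the $\ell^2$ distance to the torus for general $\E$.

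(iii) Since $\KS(\E)$ does not depend on the nodes, neither does the condition $\sum\delta_n^2<\infty$. Thus the Verblunsky coefficients of $\nu$ approach $\cT_{\rm CMV}(\E)$ in $\ell^2$ exactly when its MCMV coefficients approach the periodic torus of \cite{CEV} in $\ell^2$.
\end{remarks}

In the coordinates of Theorem \ref{t:periodic}, the torus can be eliminated from the criterion. The result is our extension of \cite[Theorems 1.2 and 1.5]{CEV} to the whole Killip--Simon class.

\begin{theorem}[Periodic coordinates for the Killip--Simon class]\label{t:stable}
Let $\{a_n\}$ be the parameters of $\nu$ for the nodes $\vec z_\E$, and put $\mathbf a_k=(a_{kp},\dots,a_{kp+g})$. Then $\nu\in\KS(\E)$ if and only if there are real numbers $\vartheta_k$ such that
\begin{equation}\label{eq:stable}
\sum_{k\ge0}\Bigl(\bigl|\mathbf a_{k+1}-e^{-2i\vartheta_k}\mathbf a_k\bigr|^2+\bigl\|\tr T(\,\cdot\,;\mathbf a_k,\vartheta_k)-\cD_\E\bigr\|^2\Bigr)<\infty.
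\end{equation}
Here $\|\cdot\|$ is any norm on the polynomials of degree at most $p$.
\end{theorem}

Near the torus, Theorem \ref{t:KS} is quantitative. In \eqref{eq:K} we define an entropy $\cK(\nu)\in[0,\infty]$, which involves only $\nu$ and $\E$ and is finite precisely on $\KS(\E)$.

\begin{theorem}[Two-sided estimate]\label{t:quant}
For every $r_0<1$ there are $c,\e>0$, depending only on $\E$ and $r_0$, with the following property. If $\sup|z_n|\le r_0$ and one of the numbers $\cK(\nu)$, $\sum\delta_n^2$ is less than $\e$, then
\[
c^{-1}\cK(\nu)\le\sum_{n\ge0}\delta_n^2\le c\,\cK(\nu).
\]
\end{theorem}

\subsection{Methods and structure of the paper}

The proofs in \cite{DKS,Yud} use a magic formula to pass to block Jacobi matrices. With $\Delta_\E$, that procedure would produce a weight with a double zero inside every band, and hence the wrong spectral condition. We work directly with pairs of Schur functions instead.

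Section \ref{s:pairs} describes the torus by triples of polynomials, as in the Jacobi--Mumford description of hyperelliptic Jacobians \cite{Mum}. It also contains a Denisov--Rakhmanov lemma, whose proof adapts the value distribution argument of Breimesser--Pearson \cite{BP} and Remling \cite{Rem}; see \cite{BRZ} for CMV matrices.

Section \ref{s:entropy} introduces a nonnegative entropy of a pair, which is conserved by the Schur algorithm. Its weights are of the kind used in \cite{KS,NPVY,GNR2}. Its integrand is the one in trace formulas for the reflection coefficient \cite{DK}, written through Schur functions in the spirit of \cite{BD}. The lower semicontinuity argument goes back to \cite{KS}. The key point is that the entropy splits into a term for each member of the pair and a smooth interaction.

Section \ref{s:pert} is the core of the paper. The splitting lets us cut a parameter sequence into windows at a quadratic cost. On each window, a Bessel inequality bounds the distance to the torus by the entropy, with a leading constant independent of the length. Averaging over the positions of the cuts then removes their cost.

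The main theorems are proved in Section \ref{s:proofs}. The proof of Theorem \ref{t:periodic} uses a Pell-type equation; compare the periodic continued fractions with prescribed nodes in \cite{GV}. Two elementary constructions are deferred to Appendix \ref{s:app}. Beyond classical facts on Hardy spaces, the proofs use no results from the papers just cited.

\section{Reflectionless pairs of Schur functions}\label{s:pairs}

In this section we set up the two-sided Schur algorithm and learn how to estimate the distance to the torus.

Fix $0\le r_0<r<1$. From now on all nodes satisfy $|z_n|\le r_0$. In Sections \ref{s:pairs}--\ref{s:pert} we do not require $z_0=0$. Put $\|h\|=\max_{|z|\le r}|h(z)|$; the norm of a tuple is the sum of the norms of its entries. Let $q=\max_{|w|\le r_0}\|b_w\|<1$. Constants in $\lesssim$, $\asymp$, and $O(\cdot)$ depend only on $\E,r_0,r$, unless a subscript indicates a further dependence.

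\subsection{Orbits and the isospectral torus}

Let $\cU$ be the class of Schur functions that continue analytically through $\Og$ with modulus one. By the canonical factorization, a product of Schur functions lies in $\cU$ if and only if both factors do. If $h\in\cU$ is nonconstant, then $\arg h(e^{it})$ has derivative $|h'|>0$ on $\Og$.

For a Schur function $h$ that is not a unimodular constant, let $\nu_h$ be the measure whose Poisson integral is $\Re\frac{1+h}{1-h}$. The set $\supp\nu_h\cap\Og$ has no accumulation point in $\Og$ if and only if $h\in\cU$. In that case it equals $\{x\in\Og:h(x)=1\}$.

A \emph{pair} $(f,G)$ consists of two Schur functions whose product is not a unimodular constant. The \emph{step} with parameter $a\in\D$ and node $w$ takes $(f,G)$ to $(f^+,G^+)$ if
\begin{equation}\label{eq:step}
f=b_{-a}\circ(b_wf^+),\qquad G^+=b_w\cdot(b_{\ol a}\circ G).
\end{equation}
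An \emph{orbit} is a finite or infinite sequence of pairs $(f_n,G_n)$ with $G_n(z_n)=0$, in which the step with parameter $a_n$ and node $z_{n+1}$ takes the $n$th pair to the next. Thus the $f_n$ obey \eqref{eq:schur}, and $\|G_n\|\le q$. We use three elementary properties of steps.

\begin{itemize}
\item[(S1)] We have
\[
1-f^+G^+=\frac{(1-|a|^2)(1-fG)}{(1-\ol af)(1-aG)}.
\]
Moreover, $fG\in\cU$ if and only if $f^+G^+\in\cU$. In that case $\nu_{fG}$ and $\nu_{f^+G^+}$ have the same support in $\Og$.
\item[(S2)] For $\z\in\partial\D$, the disk automorphism $x\mapsto b_{-a}(b_w(\z)x)$ sends $f^+(\z)$ to $f(\z)$ and $\ol{G^+(\z)}$ to $\ol{G(\z)}$.
\item[(S3)] For fixed $a$, the maps $f^+(z)\mapsto f(z)$ and $G(z)\mapsto G^+(z)$ contract the hyperbolic metric $|\mathrm dx|/(1-|x|^2)$ by the factor $|b_w(z)|$. Let $\varrho(h,h')$ be the maximum over $|z|\le r$ of the hyperbolic distance between $h(z)$ and $h'(z)$. Then both maps contract $\varrho$ by the factor $q$.
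\end{itemize}
We have $\|h-h'\|\le\varrho(h,h')$, and the two are comparable as long as $\|h\|$ and $\|h'\|$ stay away from $1$. Also, as long as $|a|$ stays away from $1$, a step and its inverse are Lipschitz for $\|\cdot\|$, jointly in the functions and the parameter. For the division by $b_w$ this follows from the maximum principle, since $r>r_0$.

\begin{definition}
For $|w|\le r_0$, let $\cT_w$ be the set of pairs $(f,G)$ with
\[
G(w)=0,\qquad G=\ol f\ \text{ a.e.\ on }\E,\qquad \supp\nu_{fG}\subset\E.
\]
For an orbit we put $d_n=\dist((f_n,G_n),\cT_{z_n})$, the distance being taken in $\|\cdot\|$.
\end{definition}

Taking $G=zf_-$, we see that $\cS_+(\E)$ is the set of first components of $\cT_0$.

\begin{lemma}\label{l:torus}
\leavevmode
\begin{itemize}
\item[(i)] The set $\cT=\{(w,f,G):|w|\le r_0,\ (f,G)\in\cT_w\}$ is compact for locally uniform convergence, and $\|f\|\le r_1$ on $\cT$ for some $r_1<1$.
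\item[(ii)] The step with node $w'$ and parameter $f(w')$ maps $\cT_w$ onto $\cT_{w'}$.
\item[(iii)] If $(w_j,f_j,G_j)$ converges to a point of $\cT$, then $\dist((f_j,G_j),\cT_{w_j})\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Locally uniform convergence implies weak-$*$ convergence of the boundary values and of the measures $\nu_{fG}$, so the defining conditions pass to limits. On $\cT$ we have $|f|^2=|G|^2=fG<1$ a.e.\ on $\E$, because $1-fG\not\equiv0$. Hence $f$ is never a unimodular constant, and compactness gives $r_1$.

(ii) By (S1) and (S2), the last two conditions defining $\cT_w$ are preserved in both directions. Given $(f^+,G^+)\in\cT_{w'}$, a preimage is obtained from \eqref{eq:step} with $-\ol a=(G^+/b_{w'})(w)\in\D$.

(iii) Let $(w,f,G)$ be the limit and put $\ol{c_j}=G(w_j)\to0$. Then $(b_{c_j}\circ f,b_{\ol{c_j}}\circ G)$ lies in $\cT_{w_j}$ and tends to $(f,G)$.
\end{proof}

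By (ii), the minimum in \eqref{eq:delta} may be taken over the parameter sequences of points of $\cT_{z_n}$, computed with the nodes $z_n,z_{n+1},\dots$. We use this as the definition of $\delta_n$ when $z_0\ne0$.

\subsection{Polynomial triples}

Put $R=-R_+R_-$. Since $R_\pm(e^{it})=e^{ipt/2}\prod_j2\sin\frac{t-t_j^\pm}2$, the function $\z^{-p}R(\z)$ is positive inside the bands and negative on $\Og$. Let $y$ be the branch of $\sqrt R$ in $\D$ fixed in Appendix \ref{s:app}. It is continuous on $\ol\D$, and $|y|$ is comparable to the square root of the distance to the edges. Furthermore,
\begin{equation}\label{eq:ysym}
y=\z^p\ol y\ \text{ on }\E,\qquad y=-\z^p\ol y\ \text{ on }\Og.
\end{equation}
The \emph{triple} of a pair $(f,G)$ is
\begin{equation}\label{eq:triple}
(A,B,C)=\frac y{1-fG}\,(1+fG,\ 2f,\ 2G).
\end{equation}
Writing $u=A+y$, we have
\begin{equation}\label{eq:recover}
A^2-BC=R,\qquad u=\frac{2y}{1-fG},\qquad f=\frac Bu,\qquad G=\frac Cu.
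\end{equation}
For a polynomial $X$ of degree at most $p$, let $X^\#(z)=z^p\ol{X(1/\ol z)}$. We call $(A,B,C)$ \emph{symmetric} if its entries are polynomials of degree at most $p$ with $A=A^\#$ and $C=B^\#$.

\begin{lemma}\label{l:triple}
A pair with $G(w)=0$ belongs to $\cT_w$ if and only if its triple is symmetric. On $\cT$ we have $|u|\asymp1$ on $\ol\D$. In particular, $f$ and $G$ are continuous on $\ol\D$, and $|1-fG|\asymp|y|$ there.
\end{lemma}

\begin{proof}
Let $(f,G)\in\cT_w$ and $F=A/y=(1+fG)/(1-fG)$. The harmonic function $\arg F$ is bounded by $\pi/2$ and vanishes a.e.\ on $\E$. On a gap, $F=i\cot(\phi/2)$, where $\phi=\arg(fG)$ increases strictly within $(0,2\pi)$. So the boundary values of $\arg F$ form a step function. It jumps by $\pm\pi/2$ at the edges, and its only other jumps are at the finitely many zeros of $F$ in $\Og$. Hence $F$ is a polynomial times a product of factors $(1-z/e)^{\pm1/2}$, one for each edge $e$. Therefore $A$ is bounded, and so are $u$, $B=uf$, and $C=uG$. By \eqref{eq:ysym}, $A=\z^p\ol A$ and $B=\z^p\ol C$ a.e.\ on $\E$ and on $\Og$. Comparing Fourier coefficients shows that the triple is symmetric.

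Conversely, let the triple be symmetric. Then $F=A/y$ is analytic and imaginary on $\Og$, so $\supp\nu_{fG}\subset\E$. On $\E$ we have $u=\z^p\ol u$, so $G=C/u=\ol{B/u}=\ol f$ a.e.

Finally, $|u|\ge|y|$ by \eqref{eq:recover}, so $u$ can vanish on $\ol\D$ only at an edge $e$. There $u(e)=A(e)$. If $A(e)=0$, then $|B(e)|^2=|C(e)|^2=|B(e)C(e)|=0$, and $R=A^2-BC$ would have a double zero. Thus $u\ne0$ on $\ol\D$, and the bounds are uniform by compactness of $\cT$.
\end{proof}

Next we show that either component, or the first $p$ parameters, determine a point of the torus in a Lipschitz way.

\begin{lemma}\label{l:lip}
Let $(f,G),(f',G')\in\cT_{z_0}$ have parameters $a_k,a_k'$. Then
\[
\|f-f'\|\asymp\|G-G'\|\asymp\max_{k<p}|a_k-a_k'|\asymp\max_{\ol\D}\bigl(|f-f'|+|G-G'|\bigr).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the norm of the difference of the two triples. By \eqref{eq:recover} and Lemma \ref{l:triple}, all four quantities are $\lesssim\eta$. A direct computation gives
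\begin{equation}\label{eq:Pi}
\Pi:=2AA'-BC'-B'C-2R=uu'(f-f')(G-G').
\end{equation}
The left side is a polynomial with $\Pi(z)=z^{2p}\ol{\Pi(1/\ol z)}$. Fix a closed arc $J$ inside a band. On $J$ we have $|\Pi|\asymp|f-f'|^2$. Also $G=\ol f$ and $1-|f|^2\gtrsim1$ there, so the value of the triple is a Lipschitz function of the value of $f$. As all norms on polynomials of bounded degree are equivalent,
\[
\eta^2\lesssim\max_J|f-f'|^2\lesssim\|\Pi\|\lesssim\|f-f'\|\,\|G-G'\|.
\]
This gives $\eta\lesssim\|f-f'\|$ and $\eta\lesssim\|G-G'\|$.

Now let $\delta=\max_{k<p}|a_k-a_k'|$. Let $f''$ be obtained from $f_p'$ by $p$ backward steps with the parameters $a_{p-1},\dots,a_0$. Then $\|f''-f'\|\lesssim\delta$, and $f-f''$ is divisible by $b_{z_1}\cdots b_{z_p}$. Since $G-G'$ is divisible by $b_{z_0}$, the function $\Pi_1=uu'(f-f'')(G-G')$ has at least $p+1$ zeros in $|z|\le r_0$, and $\|\Pi-\Pi_1\|\lesssim\delta\eta$.

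A nonzero polynomial with the symmetry of $\Pi$ has at most $p$ zeros in $\D$. By Hurwitz's theorem and compactness, the polynomials of norm one with this symmetry are therefore at a positive distance from the analytic functions with $p+1$ zeros in $|z|\le r_0$. Hence $\eta^2\lesssim\|\Pi\|\lesssim\|\Pi-\Pi_1\|\lesssim\delta\eta$.
\end{proof}

The following lemma is our tool for proving that a pair is close to the torus.

\begin{lemma}\label{l:error}
There is $\e_1>0$ with the following property. Let $(f,G)$ be a pair with $G(w)=0$ and $\dist((f,G),\cT_w)\le\e_1$. If its triple is within $\eta$ of a symmetric triple, then $\dist((f,G),\cT_w)\lesssim\eta$.
\end{lemma}

\begin{proof}
Let $\mathcal V_w$ be the real vector space of symmetric triples with $C(w)=0$. The map $(A,B,C)\mapsto A^2-BC$ takes $\mathcal V_w$ into the polynomials with the symmetry of $\Pi$ above. We claim that its differential is onto at the triple of any point of $\cT_w$.

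It suffices to prove this after complexification. Let $\cP_k$ be the polynomials of degree at most $k$, regarded as binary forms of degree $k$, so that zeros at $\infty$ are counted. Recall that if $X\in\cP_k$ and $Y\in\cP_l$ have no common zero, then
\begin{equation}\label{eq:bezout}
X\cP_{n-k}+Y\cP_{n-l}=\cP_n\qquad(n\ge k+l-1).
\end{equation}
Write $B=(1-\ol wz)B_1$ and $C=(z-w)C_1$ with $B_1,C_1\in\cP_{p-1}$, and put $\omega=(z-w)(1-\ol wz)\in\cP_2$. The range of the complexified differential is $A\cP_p+\omega(B_1\cP_{p-1}+C_1\cP_{p-1})$. Let $X$ be the greatest common divisor of $B_1$ and $C_1$, of degree $k\le p-1$. By \eqref{eq:bezout}, the range equals $A\cP_p+\omega X\cP_{2p-k-2}$. Now $A$ and $\omega$ have no common zero, since $A(w)=y(w)\neq0$ and $A=A^\#$. Neither have $A$ and $X$, since $R$ has simple zeros. So \eqref{eq:bezout} shows that the range is $\cP_{2p}$, which proves the claim.

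To prove the lemma we may assume that $\eta$ is small. After a correction of size $O(\eta)$, the given symmetric triple lies in $\mathcal V_w$. It solves $A^2-BC=R$ up to $O(\eta)$, and it is within $O(\e_1+\eta)$ of the triple $(A^\circ,B^\circ,C^\circ)$ of a point of $\cT_w$. By the implicit function theorem, applied uniformly on the compact set $\cT$, it is within $O(\eta)$ of an exact solution $(A',B',C')\in\mathcal V_w$.

By Lemma \ref{l:triple}, $u'=A'+y$ has no zeros on $\ol\D$ if $\e_1$ and $\eta$ are small. Put $f'=B'/u'$ and $G'=C'/u'$. Then $|f'|=|G'|$ on $\partial\D$ and $f'G'=(A'-y)/(A'+y)$. On $\Og$, the quotient $A'/y$ is imaginary. Inside the bands it is real, and it is positive because $A^\circ/y\ge1$ and $|A^\circ|\ge|u^\circ|/2\gtrsim1$ there. Hence $(f',G')$ is a pair with triple $(A',B',C')$, and it lies in $\cT_w$ by Lemma \ref{l:triple}. By \eqref{eq:recover} it is within $O(\eta)$ of $(f,G)$.
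\end{proof}

\subsection{Approach to the torus}

We first compare $d_n$ with $\delta_n$. Let $\delta_n^{(l)}$ be defined like $\delta_n$, with the range $0\le k\le l$.

\begin{lemma}\label{l:compare}
\leavevmode
\begin{itemize}
\item[(a)] For every infinite orbit, $\delta_n^{(l)}\lesssim_l d_n$.
\item[(b)] If the parameters of $f_0$ satisfy $\sup\delta_n\le(1-r_1)/2$, then there is $(f^\circ,G^\circ)\in\cT_{z_0}$ such that the orbit of $(f_0,G^\circ)$ satisfies $\sum d_n^2\lesssim\sum\delta_n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $d_n$ small this is the Lipschitz continuity of $l+1$ steps. Otherwise it is trivial.

(b) Let $(f_n^\circ,G_n^\circ)\in\cT_{z_n}$ realize $\delta_n$, and take $G_0=G^\circ_0$. The image of $(f_n^\circ,G_n^\circ)$ under its own step lies in $\cT_{z_{n+1}}$. Its first $p$ parameters are within $\delta_n+\delta_{n+1}$ of those of $(f_{n+1}^\circ,G_{n+1}^\circ)$. By Lemma \ref{l:lip}, these two pairs are at distance $O(\delta_n+\delta_{n+1})$. Since $|a_n|\le(1+r_1)/2$, property (S3) gives
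\begin{align*}
\varrho(f_n,f_n^\circ)&\le q\,\varrho(f_{n+1},f_{n+1}^\circ)+O(\delta_n+\delta_{n+1}),\\
\varrho(G_{n+1},G_{n+1}^\circ)&\le q\,\varrho(G_n,G_n^\circ)+O(\delta_n+\delta_{n+1}).
\end{align*}
By \eqref{eq:step}, $\|f_n\|$ stays away from $1$, so $\varrho(f_n,f_n^\circ)$ is bounded. Also $\varrho(G_0,G_0^\circ)=0$. Iteration yields $d_n\lesssim\sum_{k\ge0}q^{|n-k|}\delta_k$, and Young's inequality finishes the proof.
\end{proof}

The last lemma of this section is of Denisov--Rakhmanov type.

\begin{lemma}\label{l:DR}
If an infinite orbit has $f_0,G_0\in\cU$ and $|f_0|<1$ a.e.\ on $\E$, then $d_n\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:torus}(iii), it suffices to show that every subsequential limit $(w,f,G)$ of $(z_n,f_n,G_n)$ lies in $\cT$. Clearly $G(w)=0$. Suppose we replace $G_0$ by another analytic map $\D\to\D$ and run the recursion for $G_n$ with the same parameters. By (S3), the limit $G$ does not change.

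First replace $G_0$ by $-G_0$. By (S1), the support of $\nu_{f_nG_n}$ in $\Og$ is $\{f_0G_0=1\}$ for the original orbit and $\{f_0G_0=-1\}$ for the new one. These sets are disjoint and relatively closed in $\Og$. Both contain $\supp\nu_{fG}\cap\Og$, which is therefore empty.

Next let $\e>0$, and let $X\subset\E$ be a measurable set on which $f_0$ is within hyperbolic distance $\e$ of a constant $c\in\D$. Replace $G_0$ by $\ol c$. By (S2), the new functions satisfy $|f_n-\ol{G_n}|\le\e$ a.e.\ on $X$. Taking weak-$*$ limits gives $|f-\ol G|\le\e$ a.e.\ on $X$. Countably many such sets cover almost all of $\E$, and $\e$ is arbitrary. Hence $G=\ol f$ a.e.\ on $\E$.
\end{proof}

\section{The entropy of a pair}\label{s:entropy}

We now introduce the conserved quantity that links the spectral conditions to the distances $d_n$. Lemma \ref{l:weight} provides a polynomial $Q$ and a continuous function $V$ on $\partial\D$ such that $S=z^{-p}Qy$ satisfies
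\begin{equation}\label{eq:SV}
0\le S\asymp|y|\ \text{ on }\E,\qquad S=-iV'\ \text{ on }\Og,\qquad V\asymp\dist(\,\cdot\,,\E)^{3/2}.
\end{equation}
Here $V'$ is the derivative of $V(e^{it})$ in $t$. Let $\mathrm d\sigma=S\dd m$ on $\E$. For $h$ analytic in $\D$, put
\[
\Lambda(h)=2\Re\oint_{|z|=r}h(z)S(z)\frac{\mathrm dz}{2\pi iz},
\]
so that $|\Lambda(h)|\lesssim\|h\|$. If $hy\in H^1$, we may move the contour to $\partial\D$ and obtain
\begin{equation}\label{eq:cauchy}
\Lambda(h)=2\int_\E\Re h\dd\sigma+2\int_\Og V'\Im h\dd m.
\end{equation}
For a Schur function $h$, define the following elements of $[0,\infty]$:
\[
Z(h)=\sum_{x\in\supp\nu_h\cap\Og}V(x),\qquad W(h)=\int_\Og V|h'|\dd m,\qquad
I(h)=W(h)-\int_\E\log(1-|h|^2)\dd\sigma.
\]
We set $W(h)=I(h)=\infty$ if $h\notin\cU$, and we use $Z(h)$ only when $h$ is not a unimodular constant. Note that $W$ is additive over products. Finiteness of $I(h)$ is unaffected by multiplying $h$ by $b_w$ or composing it with $b_a$, hence by steps.

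\begin{lemma}\label{l:basic}
If the Schur function $h$ is not a unimodular constant, then
\[
Z(h)+2\int_\E\log|1-h|\dd\sigma=W(h)+\Lambda(\log(1-h)).
\]
The integral and the $\Lambda$-term are always finite.
\end{lemma}

\begin{proof}
The function $\log(1-h)$ has bounded imaginary part, so it lies in $H^2$. If $h\notin\cU$, both sides are infinite. Otherwise, on $\Og$, the distributional derivative of $\arg(1-h(e^{it}))$ is $\frac12|h'|\dd t$ minus a point mass $\pi$ at each solution of $h=1$. Apply \eqref{eq:cauchy} to $\log(1-h)$, and integrate by parts on compact arcs that exhaust each gap. The boundary terms tend to zero, since $V$ vanishes at the edges and $|\arg(1-h)|\le\pi/2$. So $Z(h)$ and $W(h)$ are finite or infinite together, and when they are finite the last term of \eqref{eq:cauchy} equals $Z(h)-W(h)$.
\end{proof}

\begin{lemma}\label{l:spectral}
Let $f$ be the Schur function of $\nu$. Then $\nu\in\KS(\E)$ if and only if $I(f)<\infty$.
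\end{lemma}

\begin{proof}
By \eqref{eq:SV}, the first condition defining $\KS(\E)$ says that $Z(zf)<\infty$. By Lemma \ref{l:basic}, this is equivalent to $W(f)<\infty$. Since $\nu'=(1-|f|^2)/|1-\z f|^2$ and $\log|1-\z f|$ is integrable, the second condition says that $\log(1-|f|^2)\in L^1(\sigma)$.
\end{proof}

\begin{definition}
The \emph{entropy} of a pair is
\begin{equation}\label{eq:P}
P(f,G)=\int_\E\log\frac{|1-fG|^2}{(1-|f|^2)(1-|G|^2)}\dd\sigma+Z(fG).
\end{equation}
For a measure $\nu$ with Schur function $f$, we put
\begin{equation}\label{eq:K}
\cK(\nu)=\inf\{P(f,G^\circ):(f^\circ,G^\circ)\in\cT_0\}.
\end{equation}
\end{definition}

\begin{proposition}\label{p:P}
\leavevmode
\begin{itemize}
\item[(i)] We have $P(f,G)\ge\int_\E|f-\ol G|^2|1-fG|^{-2}\dd\sigma$. If $G(w)=0$, then $P(f,G)=0$ if and only if $(f,G)\in\cT_w$.
\item[(ii)] $P$ is invariant under steps.
\item[(iii)] $P$ is lower semicontinuous for locally uniform convergence of pairs.
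\item[(iv)] $P(f,G)=I(f)+I(G)+\Lambda(\log(1-fG))$. In particular, $I$ is finite on both components of a point of $\cT_w$.
\item[(v)] If $I$ is finite at $f,f',G,G'$ and $\|f\|,\|f'\|\le s<1$, then
\[
|P(f,G)-P(f,G')-P(f',G)+P(f',G')|\lesssim_s\|f-f'\|\,\|G-G'\|.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Where $|f|,|G|<1$, the integrand in \eqref{eq:P} equals $-\log(1-\xi^2)$, with $\xi=|f-\ol G|/|1-fG|$ the pseudohyperbolic distance from $f$ to $\ol G$. At almost all other points it is infinite. This gives (i) and, with (S1) and (S2), also (ii).

For (iii), let $(f_j,G_j)\to(f,G)$. The functional $-\int_\E\log(1-|f|^2)\dd\sigma=\sum_{k\ge1}k^{-1}\int_\E|f|^{2k}\dd\sigma$ is weak-$*$ lower semicontinuous. The functions $\log(1-f_jG_j)$ are bounded in $H^2$ and converge locally uniformly, so they converge weakly. Finally, every point of $\supp\nu_{fG}$ is a limit of points of $\supp\nu_{f_jG_j}$, which gives $Z(fG)\le\liminf Z(f_jG_j)$.

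Part (iv) is Lemma \ref{l:basic} for $h=fG$, combined with $W(fG)=W(f)+W(G)$. In (v) the $I$-terms cancel. The remaining estimate holds because the mixed second derivative of $\log(1-x_1x_2)$ is bounded for $|x_1|\le s$, $|x_2|\le1$.
\end{proof}

\section{Perturbation theory near the torus}\label{s:pert}

The goal of this section is Theorem \ref{t:core}, which states that $P$ is comparable to $\sum d_n^2$ for orbits that stay near the torus. We first prove a linear estimate, then treat finite windows, and finally add up the windows.

\subsection{A Bessel inequality}

Let $(f_k,G_k)$ be an orbit starting in $\cT_{z_0}$. For $k\le n$, define the bounded analytic function
\[
\Gamma_{k,n}=\prod_{j=k}^{n-1}\frac{(1-|a_j|^2)\,b_{z_{j+1}}}{(1+\ol{a_j}\,b_{z_{j+1}}f_{j+1})^2}.
\]
Its value at $z$ is the derivative, at $f_n(z)$, of the M\"obius map that carries $f_n(z)$ to $f_k(z)$ in \eqref{eq:step}. Properties (S2) and (S3) and the bound $\|f_n\|\le r_1$ give
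\begin{equation}\label{eq:Gamma}
|\Gamma_{k,n}|=\frac{1-|f_k|^2}{1-|f_n|^2}\asymp1\ \text{ on }\E,\qquad
\Gamma_{k,n}\frac{f_n}{f_k}>0\ \text{ on }\Og,\qquad \|\Gamma_{k,n}\|\lesssim q^{n-k}.
\end{equation}
On $\E$, put
\[
\lambda_k=\Gamma_{0,k}\frac{1-|f_k|^2}{1-|f_0|^2},\qquad v_k^{(l)}=\frac{\lambda_kf_k^l}{1-|f_k|^2}\qquad(l=0,1,2).
\]
Then $|\lambda_k|=1$ and $|v_k^{(l)}|\lesssim1/|y|$, so $v_k^{(l)}\in L^2(\sigma)$.

\begin{lemma}\label{l:bessel}
For $l=0,1,2$ and all $\chi\in L^2(\sigma)$, we have $\sum_k|\langle\chi,v_k^{(l)}\rangle|^2\lesssim\|\chi\|^2_{L^2(\sigma)}$.
\end{lemma}

\begin{proof}
The polynomials $1-x^2$, $i(1+x^2)$, and $ix$ span $\cP_2$. So it suffices to treat $v_k=\lambda_kY(f_k)/(1-|f_k|^2)$, where $Y$ is one of them. Let $\ol Y$ have the conjugate coefficients. Both $Y(x)/x$ and $\ol Y(x)/x$ are imaginary for $|x|=1$. For $k\le n$, we have $v_n\ol{v_k}=h$ on $\E$, where
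\[
h=\frac{\Gamma_{k,n}\,Y(f_n)\,\ol Y(G_k)}{(1-f_kG_k)^2}.
\]
This function is analytic in $\D$, and $hy\in H^1$ by Lemma \ref{l:triple}. On $\Og$ it is a real multiple of $f_kG_k/(1-f_kG_k)^2$ by \eqref{eq:Gamma}, so it is real there. By \eqref{eq:cauchy},
\[
|\Re\langle v_n,v_k\rangle|=\tfrac12|\Lambda(h)|\lesssim\|h\|\lesssim q^{n-k}.
\]
Thus the Gram matrix of $\{v_k\}$ for the real inner product $\Re\langle\cdot,\cdot\rangle$ is bounded on $\ell^2$. It follows that $\sum_k(\Re\langle\chi,v_k\rangle)^2\lesssim\|\chi\|_{L^2(\sigma)}^2$. Apply this to $\chi$ and to $i\chi$.
\end{proof}

\subsection{Finite windows}

In the next lemma it is essential that the constant $c$ does not depend on $M$.

\begin{lemma}\label{l:window}
There is $c>0$, and for every $M\ge1$ there are $c_M,\e_M>0$, such that the following holds. Let $(\tilde f_k,\tilde G_k)_{0\le k\le M}$ be an orbit with distances $\tilde d_k$. Suppose that $\tilde f_M$ is the first component of a point of $\cT_{z_M}$. Suppose also that there is $(f_0,G_0)\in\cT_{z_0}$ with $\tilde G_0=G_0$ and $\e:=\|\tilde f_0-f_0\|\le\e_M$. Then
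\[
\sum_{k=0}^M\tilde d_k^{\,2}\le c\,P(\tilde f_0,\tilde G_0)+c_M\e^{5/2}.
\]
\end{lemma}

\begin{proof}
Let $(f_k,G_k)$ be the orbit of $(f_0,G_0)$, and put $\varphi_k=\tilde f_k-f_k$ and $\psi_k=\tilde G_k-G_k$. The parameters of the two orbits differ by $O_M(\e)$, and $\|\varphi_M\|=O_M(\e)$. By Lemma \ref{l:lip}, $\varphi_M=O_M(\e)$ on all of $\ol\D$. Running \eqref{eq:step} backward for $f$ and forward for $G$, we get
\begin{equation}\label{eq:sup}
\varphi_k,\psi_k=O_M(\e)\quad\text{uniformly on }\ol\D.
\end{equation}
Also $\tilde f_k,\tilde G_k\in\cU$.

\emph{Step 1: linearizing the triple.} In the norm $\|\cdot\|$, the triple of $(\tilde f_k,\tilde G_k)$ equals the symmetric triple of $(f_k,G_k)$, plus
\[
(\dot A_k,\dot B_k,\dot C_k)=\frac{2y}{(1-f_kG_k)^2}\bigl(G_k\varphi_k+f_k\psi_k,\ \varphi_k+f_k^2\psi_k,\ G_k^2\varphi_k+\psi_k\bigr),
\]
plus $O_M(\e^2)$. These three functions are $O_M(\e/|y|)$, so they lie in $H^1$. On $\partial\D$, define
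\[
J_k^A=\dot A_k-\z^p\ol{\dot A_k},\qquad J_k^B=\dot B_k-\z^p\ol{\dot C_k}.
\]
Truncate the Taylor series of $\dot A_k$ and $\dot B_k$ at degree $p$, obtaining $A'$ and $B'$. The triple $(\frac12(A'+A'^\#),B',B'^\#)$ is symmetric. The $j$th Taylor coefficient of its difference from $(\dot A_k,\dot B_k,\dot C_k)$ is bounded in terms of the Fourier coefficients of $J_k^A,J_k^B$ with indices $j$ and $p-j$. For $\e_M$ small, Lemma \ref{l:error} therefore gives
\begin{equation}\label{eq:dJ}
\tilde d_k\lesssim\sum_{j\in\mathbb Z}r^{|j|}\Bigl(|\widehat{J_k^A}(j)|+|\widehat{J_k^B}(j)|\Bigr)+O_M(\e^2).
\end{equation}

\emph{Step 2: computing $J_k^A$ and $J_k^B$.} On $\Og$, the functions $f_k,\tilde f_k,G_k,\tilde G_k$ are unimodular. Hence $\ol{\varphi_k}=-\varphi_k/f_k^2+O_M(\e^2)$ and $\ol{\psi_k}=-\psi_k/G_k^2+O_M(\e^2)$. Inserting this and \eqref{eq:ysym}, we find that the main terms cancel:
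\[
J_k^A,\ J_k^B=O_M(\e^2/|y|)\quad\text{on }\Og.
\]
On $\E$, put $\xi_k=\varphi_k-\ol{\psi_k}=\tilde f_k-\ol{\tilde G_k}$. Since $G_k=\ol{f_k}$ there,
\[
J_k^A=\frac{2y\,(\ol{f_k}\xi_k-f_k\ol{\xi_k})}{(1-|f_k|^2)^2},\qquad
J_k^B=\frac{2y\,(\xi_k-f_k^2\ol{\xi_k})}{(1-|f_k|^2)^2}.
\]
By (S2), a single automorphism takes $\tilde f_k(\z)$ to $\tilde f_0(\z)$ and $\ol{\tilde G_k(\z)}$ to $\ol{\tilde G_0(\z)}$. By \eqref{eq:sup}, its derivative on the segment between the two initial points is $\Gamma_{0,k}(\z)+O_M(\e)$. So $\xi_0=\Gamma_{0,k}\xi_k+O_M(\e^2)$. With $\chi=\xi_0/(1-|f_0|^2)\in L^2(\sigma)$, this yields
\[
J_k^A=2y\Bigl(\chi\ol{v_k^{(1)}}-\ol\chi v_k^{(1)}\Bigr)+O_M\Bigl(\frac{\e^2}{|y|}\Bigr),\qquad
J_k^B=2y\Bigl(\chi\ol{v_k^{(0)}}-\ol\chi v_k^{(2)}\Bigr)+O_M\Bigl(\frac{\e^2}{|y|}\Bigr)\quad\text{on }\E.
\]
The function $1/|y|$ is integrable, and $|y/S|\asymp1$ on $\E$. Hence, up to $O_M(\e^2)$, the $j$th Fourier coefficient of $J_k^A$ or $J_k^B$ is a sum of two terms of the form $\langle\chi',v_k^{(l)}\rangle$ or its conjugate. Here $\chi'$ does not depend on $k$, and $|\chi'|\lesssim|\chi|$ uniformly in $j$. Lemma \ref{l:bessel}, \eqref{eq:dJ}, and Minkowski's inequality now give
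\begin{equation}\label{eq:dchi}
\sum_{k=0}^M\tilde d_k^{\,2}\lesssim\|\chi\|_{L^2(\sigma)}^2+O_M(\e^4),
\end{equation}
with a leading constant independent of $M$.

\emph{Step 3: comparison with the entropy.} On $\E$, let $x=1-|f_0|^2\asymp|y|$. By \eqref{eq:sup}, $|1-\tilde f_0\tilde G_0|\le x+\e'$ with $\e'=O_M(\e)$. Moreover,
\[
x^{-2}-(x+\e')^{-2}\le x^{-2}\min\{1,2\e'/x\}\le(2\e')^{1/2}x^{-5/2}.
\]
Since $\xi_0=O_M(\e)$, Proposition \ref{p:P}(i) gives
\[
\|\chi\|_{L^2(\sigma)}^2\le P(\tilde f_0,\tilde G_0)+O_M(\e^{5/2})\int_\E|y|^{-3/2}\dd m.
\]
The last integral is finite, so the lemma follows from \eqref{eq:dchi}.
\end{proof}

\subsection{Summation over windows}

\begin{theorem}\label{t:core}
There is $\e_0>0$ with the following property. Let $(f_n,G_n)_{n\ge0}$ be an orbit with $\sup d_n\le\e_0$, and let $G_0$ be the second component of a point of $\cT_{z_0}$. Then
\[
P(f_0,G_0)\asymp\sum_{n\ge0}d_n^2,
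\]
where both sides may be infinite.
\end{theorem}

\begin{proof}
For $n\ge1$, let $(f_n^\circ,G_n^\circ)\in\cT_{z_n}$ realize $d_n$. For $n=0$, take the point with $G_0^\circ=G_0$; by Lemma \ref{l:lip}, $\|f_0-f_0^\circ\|\lesssim d_0$. For $\e_0$ small, all first components below have norm at most $(1+r_1)/2$, so Proposition \ref{p:P}(v) applies with a fixed constant. Since $I(G_n)<\infty$, the numbers
\[
L_n=P(f_n^\circ,G_n)
\]
are finite, and $L_0=0$.

For $n<n'$, form the \emph{spliced orbit} $(\tilde f_k,\tilde G_k)_{n\le k\le n'}$. It has the parameters $a_n,\dots,a_{n'-1}$ and the end values $\tilde G_n=G_n^\circ$ and $\tilde f_{n'}=f_{n'}^\circ$. Denote its entropy by $P_{n,n'}$. Put $d_n^*=d_n$ for $n\ge1$, and $d_0^*=0$. By (S3),
\begin{equation}\label{eq:splice}
\|\tilde f_k-f_k\|\lesssim q^{n'-k}d_{n'},\qquad\|\tilde G_k-G_k\|\lesssim q^{k-n}d_n^*.
\end{equation}
The pairs $(\tilde f_k,G_k)$ also form an orbit, so $L_{n'}=P(\tilde f_n,G_n)$. Apply Proposition \ref{p:P}(v) to $\tilde f_n,f_n^\circ,G_n,G_n^\circ$, and use $P(f_n^\circ,G_n^\circ)=0$. This gives
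\begin{equation}\label{eq:glue}
L_{n'}-L_n=P_{n,n'}+O\bigl(d_n^*(d_n+d_{n'})\bigr).
\end{equation}

\emph{Upper bound for $P$.} Take $n'=n+1$ and put $\hat G=b_{-\ol{a_n}}\circ(G_{n+1}^\circ/b_{z_{n+1}})$. A step takes $(\tilde f_n,\hat G)$ to $(f_{n+1}^\circ,G_{n+1}^\circ)$, so $P(\tilde f_n,\hat G)=0$. Also $\|\hat G-G_n\|\lesssim d_{n+1}$. Proposition \ref{p:P}(v) gives
\[
P_{n,n+1}\le P(\tilde f_n,G_n^\circ)+P(f_n^\circ,\hat G)\lesssim\|\tilde f_n-f_n^\circ\|\,\|\hat G-G_n^\circ\|\lesssim d_n^2+d_{n+1}^2.
\]
By \eqref{eq:glue}, it follows that $L_N\lesssim\sum d_n^2$ for all $N$. Now $L_N=P(\tilde f_0,G_0)$, where $\tilde f_0$ comes from the orbit spliced on $[0,N]$. By \eqref{eq:splice}, $\tilde f_0\to f_0$ as $N\to\infty$. Lower semicontinuity yields $P(f_0,G_0)\lesssim\sum d_n^2$.

\emph{Lower bound for $P$.} We may assume that $P:=P(f_0,G_0)$ is finite. Then $I(f_0)<\infty$, and $d_n\to0$ by Lemma \ref{l:DR}. Applying Proposition \ref{p:P}(v) to $f_N,f_N^\circ,G_N,G_N^\circ$, we get
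\begin{equation}\label{eq:LN}
L_N\le L_N+P(f_N,G_N^\circ)=P+O(d_N^2).
\end{equation}
In the rest of the proof, $c$ denotes constants independent of $M$, and $c_M$ constants that may depend on it. Let $n'-n\le M$. If $\e_0$ is small in terms of $M$, Lemma \ref{l:window} applies to the spliced orbit, with $\e\lesssim d_n+d_{n'}$. Together with \eqref{eq:splice} and \eqref{eq:glue}, it gives
\[
\sum_{k=n}^{n'}d_k^2\le c(L_{n'}-L_n)+c\bigl((d_n^*)^2+d_{n'}^2\bigr)+c_M\e_0^{1/2}(d_n^2+d_{n'}^2).
\]
Fix $s\in\{1,\dots,M\}$, and add these inequalities over the windows with endpoints $0,s,s+M,\dots,s+JM$. Writing $\Sigma_N=\sum_{k\le N}d_k^2$ and using \eqref{eq:LN}, we obtain
\[
\Sigma_{JM}\le cP+c\sum_{j=0}^Jd_{s+jM}^2+c_M\e_0^{1/2}\Sigma_{(J+1)M}.
\]
Averaging over $s$ gives
\[
\Sigma_{JM}\le cP+\Bigl(\frac cM+c_M\e_0^{1/2}\Bigr)\Sigma_{(J+1)M}.
\]
Choose first $M$ and then $\e_0$ so that the factor in parentheses is at most $1/2$. Then $\Sigma_{JM}\le2cP+\Sigma_{(J+1)M}-\Sigma_{JM}$. The last difference tends to zero as $J\to\infty$, because $d_n\to0$. Hence $\sum d_n^2\le2cP$.
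\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

The two theorems on general nodes follow quickly from Theorem \ref{t:core}.

\begin{proof}[Proof of Theorem \ref{t:KS}]
Let $\nu\in\KS(\E)$, so that $I(f)<\infty$ by Lemma \ref{l:spectral}. Let $G_0$ be the second component of any point of $\cT_0$. By Lemma \ref{l:DR}, the orbit of $(f,G_0)$ has $d_n\to0$. Restart it at a large index $N$, replacing $G_N$ by the second component of a nearest point of $\cT_{z_N}$. By (S3), this changes the distances $d_n$, $n\ge N$, by $O(d_N)$. So Theorem \ref{t:core} applies to the new orbit, whose entropy is finite by Proposition \ref{p:P}(iv). Its distances are therefore square summable. By Lemma \ref{l:compare}(a), $\sum_n(\delta_n^{(l)})^2<\infty$ for every $l$.

Conversely, suppose that $\sum\delta_n^2<\infty$; this is implied by the same condition for any longer range. For $N$ large, Lemma \ref{l:compare}(b) gives an orbit starting with $f_N$ for which $\sum_{n\ge N}d_n^2\le\e_0^2$. By Theorem \ref{t:core} its entropy is finite. Hence $I(f_N)<\infty$, so $I(f)<\infty$, and $\nu\in\KS(\E)$ by Lemma \ref{l:spectral}.
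\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quant}]
If $\sum\delta_n^2$ is small, then Lemma \ref{l:compare}(b) and Theorem \ref{t:core} give $\cK(\nu)\lesssim\sum\delta_n^2$.

For the other direction, note that there is $\eta>0$ such that every pair with $G(w)=0$ and $P(f,G)<\eta$ is within $\e_0$ of $\cT_w$. Otherwise a sequence of counterexamples would have a limit point with $P=0$, by lower semicontinuity, and this contradicts Lemma \ref{l:torus}(iii). Suppose that $\cK(\nu)<\eta$, and take any $G^\circ$ in \eqref{eq:K} with $P(f,G^\circ)<\eta$. Since $P$ is conserved, the orbit of $(f,G^\circ)$ has $\sup d_n\le\e_0$. Lemma \ref{l:compare}(a) and Theorem \ref{t:core} give $\sum\delta_n^2\lesssim P(f,G^\circ)$, and hence $\sum\delta_n^2\lesssim\cK(\nu)$.

Thus if either quantity is small enough, so is the other, and both estimates hold.
\end{proof}

We turn to the periodic nodes $\vec z_\E$. Put $\gamma=2\sin(|\E|/4)$. By Lemma \ref{l:disc}, the functions
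\begin{equation}\label{eq:mu}
\mu_\pm=\frac{\cD_\E}2\pm\frac y{i\gamma}
\end{equation}
satisfy $\mu_+\mu_-=\beta$, and $\mu_+$ has no zeros in $\D$. To a pair with triple $(A,B,C)$ we attach the matrix
\begin{equation}\label{eq:N}
N=\begin{bmatrix}-A&B\\-C&A\end{bmatrix},\qquad
N\begin{bmatrix}f\\1\end{bmatrix}=y\begin{bmatrix}f\\1\end{bmatrix},\qquad
N\begin{bmatrix}1\\G\end{bmatrix}=-y\begin{bmatrix}1\\G\end{bmatrix}.
\end{equation}
The two eigenvectors are independent at every point of $\D$. Call a polynomial matrix $X$ of degree at most $p$ \emph{symmetric} if $X_{22}=X_{11}^\#$ and $X_{21}=X_{12}^\#$. The matrices \eqref{eq:T} are symmetric, and $N/(i\gamma)$ is symmetric if and only if the triple is.

Write $T_0=T(\,\cdot\,;a_0,\dots,a_g,0)$. Along an orbit, \eqref{eq:step} shows that $T_0$ maps $(1,G_p)^\intercal$ to a multiple of $(1,G_0)^\intercal$, and that
\begin{equation}\label{eq:s}
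T_0\begin{bmatrix}f_p\\1\end{bmatrix}=s_0\begin{bmatrix}f_0\\1\end{bmatrix},\qquad
s_0=\prod_{n=0}^g\frac{(1-\ol{z_{n+1}}z)(1+\ol{a_n}\,b_{z_{n+1}}f_{n+1})}{\rho_n}.
\end{equation}
The function $s_0$ has no zeros in $\D$. The next lemma contains the sufficiency part of Theorem \ref{t:periodic}(a), together with an error bound.

\begin{lemma}\label{l:trace}
Let $\mathbf a\in\D^p$ and $\vartheta\in\R$, and put $T=T(\,\cdot\,;\mathbf a,\vartheta)$ and $\eta=\|\tr T-\cD_\E\|$. Let $f$ be the Schur function whose parameters extend $\mathbf a$ by $a_{n+p}=e^{-2i\vartheta}a_n$. Then there is a Schur function $G$ with $G(0)=0$ and $\dist((f,G),\cT_0)\lesssim\eta$.
\end{lemma}

\begin{proof}
We have $f_p=e^{-2i\vartheta}f$. By (S3), the map $G_0\mapsto e^{-2i\vartheta}G_p$ defined by the parameters $\mathbf a$ has a unique fixed point $G$ among the Schur functions vanishing at $0$. The pair $(f,G)$ depends continuously on $(\mathbf a,\vartheta)$. The vectors $(f,1)^\intercal$ and $(1,G)^\intercal$ are eigenvectors of $T$, with eigenvalues $s=e^{i\vartheta}s_0$ and $\beta/s$. Comparing with \eqref{eq:N}, we find
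\begin{equation}\label{eq:TN}
T-\frac{\tr T}2=\frac{\tilde y}y\cdot\frac N{i\gamma},\qquad
\tilde y:=i\gamma\Bigl(s-\frac{\tr T}2\Bigr),\qquad s^2-s\tr T+\beta=0.
\end{equation}

If $\eta=0$, then $s$ is $\mu_+$ or $\mu_-$. Since $s$ has no zeros, $s=\mu_+$ and $\tilde y=y$. So the triple of $(f,G)$ is symmetric, and $(f,G)\in\cT_0$ by Lemma \ref{l:triple}.

In general we may assume that $\eta$ is small. The quadratic equation in \eqref{eq:TN} bounds $\|s\|$, while \eqref{eq:s} gives $|s(0)|\gtrsim\prod_n\rho_n^{-1}$. Hence $\mathbf a$ stays in a compact subset of $\D^p$. By compactness and the case $\eta=0$, both $\dist((f,G),\cT_0)$ and $\|\tilde y-y\|$ tend to zero uniformly as $\eta\to0$. Since
\[
\tilde y^2-y^2=\frac{\gamma^2}4\bigl(\cD_\E^2-(\tr T)^2\bigr)=O(\eta),
\]
we get $\|\tilde y/y-1\|\lesssim\eta$. By \eqref{eq:TN}, the triple of $(f,G)$ is within $O(\eta)$ of a symmetric one. Now apply Lemma \ref{l:error}.
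\end{proof}

\begin{proof}[Proof of Theorem \ref{t:periodic}]
(a) Sufficiency is the case $\eta=0$ of Lemma \ref{l:trace}. For necessity, let $(f,G)\in\cT_0$ and put $X=\cD_\E/2+N/(i\gamma)$. This matrix is symmetric. Its eigenvalues on $(f,1)^\intercal$ and $(1,G)^\intercal$ are $\mu_+$ and $\mu_-$, so $\tr X=\cD_\E$ and $\det X=\beta$. Consider the rational matrix $Y=T_0^{-1}X$. By \eqref{eq:s},
\[
Y\begin{bmatrix}f\\1\end{bmatrix}=\frac{\mu_+}{s_0}\begin{bmatrix}f_p\\1\end{bmatrix},\qquad
Y\begin{bmatrix}1\\G\end{bmatrix}=\frac1{\mu_+}\operatorname{adj}(T_0)\begin{bmatrix}1\\G\end{bmatrix}.
\]
So $Y$ is analytic in $\D$. It has no poles on $\partial\D$, where $\beta\ne0$. By the symmetry of $T_0$ and $X$, we have $\ol{Y_{11}(1/\ol z)}=Y_{22}(z)$ and $\ol{Y_{12}(1/\ol z)}=Y_{21}(z)$. Hence $Y$ has no poles on the Riemann sphere. It is therefore constant, with $Y_{22}=\ol{Y_{11}}$, $Y_{21}=\ol{Y_{12}}$, and $\det Y=1$.

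Since $z_p=0$ and $s_0(0)\neq0$, the kernel of $T_0(0)$ is spanned by $(1,0)^\intercal$. The matrix $X(0)=T_0(0)Y$ annihilates this vector too, because $G(0)=\mu_-(0)=0$. Thus $Y_{21}=0$, and $Y=\operatorname{diag}(e^{-i\vartheta},e^{i\vartheta})$ for some real $\vartheta$. So $T(\,\cdot\,;a_0,\dots,a_g,\vartheta)=X$ has trace $\cD_\E$. The first formula for $Y$ above gives $f_p=e^{-2i\vartheta}f$, that is, $a_{n+p}=e^{-2i\vartheta}a_n$.

(b) Let $f\in\cS_+(\E)$ have the stated periodicity, and let $T$ be the product \eqref{eq:T} formed with $l$ factors and the given nodes and phase. Then $T$ has degree at most $l$, and $(f,1)^\intercal$ is an eigenvector. Hence
\[
T_{21}f^2+(T_{22}-T_{11})f-T_{12}=0.
\]
The matrix $T(0)$ is singular and nonzero, so $T$ is not scalar. By \eqref{eq:recover}, $f=(A-y)/C$ is not rational. It follows that $T_{21}\not\equiv0$, and that the discriminant of the quadratic equation is $R$ times the square of a nonzero rational function. This discriminant is a polynomial of degree at most $2l$ that vanishes at all $2p$ edges. So $l\ge p$.
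\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Let $\nu\in\KS(\E)$, and put $\e_k=\delta_{kp}^{(2p-1)}$. By Theorem \ref{t:KS}, $\sum\e_k^2<\infty$. By Theorem \ref{t:periodic}(a), $(\mathbf a_k,\mathbf a_{k+1})$ is within $O(\e_k)$ of a vector $(\mathbf a^\circ,e^{-2i\vartheta_k}\mathbf a^\circ)$ with $\tr T(\,\cdot\,;\mathbf a^\circ,\vartheta_k)=\cD_\E$. The entries of $\mathbf a^\circ$ have modulus at most $r_1$, and $T$ is Lipschitz on compact sets of parameters. So for large $k$, the $k$th term of \eqref{eq:stable} is $O(\e_k^2)$.

Conversely, let $\eta_k^2$ be the $k$th term of \eqref{eq:stable}, and assume that the series converges. For large $k$, Lemmas \ref{l:trace} and \ref{l:compare}(a) show that $(\mathbf a_k,e^{-2i\vartheta_k}\mathbf a_k)$ is within $O(\eta_k)$ of the first $2p$ parameters of a point of $\cT_0$. The same is then true of $(\mathbf a_k,\mathbf a_{k+1})$. Hence $\delta_n\lesssim\eta_k$ for $kp\le n<(k+1)p$, and Theorem \ref{t:KS} gives $\nu\in\KS(\E)$.
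\end{proof}

\appendix
\section{The discriminant and the weight}\label{s:app}

The $j$th factor of $R_+/R_-$ is a M\"obius map of $\D$ onto the upper half-plane, with negative values exactly inside the $j$th band. So the argument of $R_+/R_-$ in $\D$ is $\pi$ times the harmonic measure of $\E$. We may therefore define $H=\sqrt{R_+/R_-}$ in $\D$ with $0<\arg H<\pi/2$. Then $H(0)=e^{i\kappa}$, where $\kappa=|\E|/4$. We fix the branch of $\sqrt R$ by $y=iR_-H$.

\begin{lemma}\label{l:disc}
Equation \eqref{eq:nodes} has $p$ roots, all in $\D$. The functions \eqref{eq:mu} satisfy $\mu_+\mu_-=\beta$, and $\mu_+$ has no zeros in $\D$.
\end{lemma}

\begin{proof}
The equation says that $R_+/R_-=e^{2i\kappa}$. This rational function has degree $p$. It is real on $\partial\D$, and by reflection it has negative imaginary part outside $\ol\D$. Since $0<2\kappa<\pi$, all $p$ solutions lie in $\D$. From \eqref{eq:Rpm} and \eqref{eq:mu},
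\begin{equation}\label{eq:muH}
\mu_\pm=\frac{R_-\,(H\pm e^{i\kappa})(H\pm e^{-i\kappa})}{2\sin2\kappa}.
\end{equation}
As $\Re H>0$, the function $\mu_+$ has no zeros in $\D$. Moreover,
\[
\mu_+\mu_-=\frac{(R_+-e^{2i\kappa}R_-)(R_+-e^{-2i\kappa}R_-)}{4\sin^22\kappa}.
\]
The first factor in the numerator is $c\prod_j(z-z_j)$, and its leading coefficient has modulus $|c|=2\sin2\kappa$. Since $R_\pm^\#=R_\pm$, the second factor is $\ol c\prod_j(1-\ol{z_j}z)$. Hence $\mu_+\mu_-=\beta$.
\end{proof}

By \eqref{eq:muH} and the formula for the Ahlfors functions recalled in \cite[Appendix A]{CEV}, the quotient $\mu_-/\mu_+$ is the product $w_0w_\infty$ used there. This gives $\Delta_\E=\mu_-/\mu_++\mu_+/\mu_-=\cD_\E^2/\beta-2$, as stated in the introduction. The proofs do not use this identification.

\begin{lemma}\label{l:weight}
There are a polynomial $Q$ and a continuous function $V$ such that \eqref{eq:SV} holds for $S=z^{-p}Qy$.
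\end{lemma}

\begin{proof}
If $Q=Q^\#$, then $S$ is real on $\E$ and imaginary on $\Og$ by \eqref{eq:ysym}. Such polynomials form a real vector space of dimension $p+1$. So there is a nonzero $Q=Q^\#$ for which $\Im S$ has integral zero over each of the $p$ gaps. Then $\Im S$ changes sign in each gap. Hence $Q$ has exactly one zero in each gap, these zeros are simple, and there are no others. In particular, $|S|\asymp|y|$ on $\E$ and near the edges.

When an edge is crossed counterclockwise, $\arg y$ jumps by $-\pi/2$. So if $S$ is positive inside one band, then in the following gap $\Im S$ is first negative and then positive, and $S$ is positive again inside the next band. After replacing $Q$ by $-Q$ if necessary, we have $S\ge0$ on $\E$.

Set $V=0$ on $\E$, and let $V(e^{it})=-\int_{t_j^+}^t\Im S(e^{is})\dd s$ on the gap that begins at $e^{it_j^+}$. This function is positive in the gap and vanishes at both ends. Near the ends it is comparable to $\dist(\,\cdot\,,\E)^{3/2}$.
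\end{proof}

\end{document}
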